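# Total Variation Limit Theorems for Non-Gaussian Jacobi Ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the MANOVA roots of two data matrices with i.i.d. real entries, when the dimension and both sample sizes are proportional. The entry law has finite moments and dominates a multiple of Lebesgue measure on some interval. It need not be smooth, and it may have atoms. We determine the joint law of all the roots up to $o(1)$ in variation distance: it is the Jacobi ensemble multiplied by an explicit function of two linear statistics. The two laws are always contiguous, and they merge exactly when the fourth cumulant vanishes.

## 1. Introduction

Let $Y$ and $Z$ be independent real matrices of sizes $m_1\times n$ and $m_2\times n$, with i.i.d. entries of law $\nu$. The MANOVA roots $\lambda_1\ge\dots\ge\lambda_n$ are the eigenvalues of $Y^TY(Y^TY+Z^TZ)^{-1}$; put $\lambda=0$ if the inverse does not exist. For $\nu=N(0,1)$ their law $J_n$ is the Jacobi ensemble with $\beta=1$, whose density is proportional to
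$$\prod_{i<j}|\lambda_i-\lambda_j|\prod_i\lambda_i^{(m_1-n-1)/2}(1-\lambda_i)^{(m_2-n-1)/2}.$$
The tests of Wilks, Pillai, Hotelling and Roy are functions of these roots and are calibrated with $J_n$.

Jiang [16] approximated Jacobi ensembles by Laguerre ensembles in variation distance, for $m_1,n=o(\sqrt{m_2})$. This one estimate transfers every limit theorem at once. Ma and Shen [18] found its sharp range. For proportional sizes, the Gaussian model is treated in [12, 17].

For non-Gaussian data, the published results proceed one kind of statistic at a time. Zheng [25] treats linear statistics, Erdős and Farrell [13] the local density, and Han, Pan and Zhang [15] the largest root. The four moment theorem of Tao and Vu [24] compares a few eigenvalues at the scale of their spacing. Bourgade [7] reaches the smallest gaps of Wigner matrices, assuming smooth densities.

Here we compare the whole vector of non-Gaussian roots with $J_n$ in variation distance, without smoothness. We assume, for some $c>0$, that
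$$\nu\text{ has mean }0,\text{ variance }1,\text{ all moments finite, and }\nu(dx)\ge c\,dx\text{ on some interval},\tag{1.1}$$
and that $(1+c)n\le m_1,m_2\le n/c$. Let $\kappa=\int x^4d\nu-3$. Let $R_\kappa$ be the density of $N\big((0,\kappa/2),\operatorname{diag}(1+\kappa/2,1)\big)$ with respect to the law of $g\sim N(0,I_2)$:
$$R_\kappa(t_1,t_2)=(1+\kappa/2)^{-1/2}\exp\Big(\frac{\kappa t_1^2}{4+2\kappa}+\frac{\kappa t_2}2-\frac{\kappa^2}8\Big).$$
Put $N=m_1+m_2$, $p=m_1/N$, $q=m_2/N$, $y=n/N$ and $s^2=pqy(1-y)$. Define
$$T_1=\frac{\sum_i\lambda_i-np}{\sqrt2\,s},\qquad T_2=\frac{\sum_i(\lambda_i-p-y+2py)^2-b_n}{2s^2},$$
where $b_n$ centers $T_2$ under $J_n$. The variation distance is $\|P-P'\|=2\sup_A|P(A)-P'(A)|$, and $dP/dP'$ is the density of the absolutely continuous part.

**Theorem 1.** *Under these assumptions, the law $P_n$ of $(\lambda_1,\dots,\lambda_n)$ satisfies*
$$\frac{dP_n}{dJ_n}-R_{(1-y)\kappa}(T_1,T_2)\to0\quad\text{in }J_n\text{-probability}.$$
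*Hence $P_n$ and $J_n$ are mutually contiguous, and $\|P_n-J_n\|=E|R_{(1-y)\kappa}(g)-1|+o(1)$. In particular, $\|P_n-J_n\|\to0$ if and only if $\kappa=0$.*

The next result concerns covariance matrices. Let $X$ be $m\times n$ with i.i.d. entries of law $\nu$, where $(1+c)n\le m\le n/c$. Let $G$ be its standard Gaussian counterpart, and let $\sigma(\cdot)$ denote the ordered singular values. Call a symmetric $n\times n$ matrix $\Sigma$ *regular* if, for fixed $c_0,r_0>0$, its eigenvalues $\sigma_j$ lie in $[c_0,1/c_0]$ and
$$\frac1m\sum_j\frac{\sigma_j^2}{(\sigma_j-\sigma_i)^2+r_0^2}\ge3\quad\text{for every }i.\tag{1.2}$$
This excludes isolated spikes. With $d=mn$, define
$$Q_1=\frac{\operatorname{Tr}X^TX-d}{\sqrt{2d}},\qquad Q_2=\frac{\operatorname{Tr}(X^TX)^2-(m+n+1)(2\operatorname{Tr}X^TX-d)}{2d}.$$

**Theorem 2.** *Assume (1.1).*

*(i) If $\kappa=0$ and $\Sigma$ is regular, then $\|\mathcal L(\sigma(X\Sigma^{1/2}))-\mathcal L(\sigma(G\Sigma^{1/2}))\|\le Cn^{-c'}$ for some $c'>0$.*

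*(ii) For any $\kappa$, $d\mathcal L(\sigma(X))/d\mathcal L(\sigma(G))-R_\kappa(Q_1,Q_2)\to0$ in probability under the Gaussian law.*

**Remark 1.1.** Any property of the roots that holds with probability tending to one for $J_n$ therefore holds for $P_n$. If $\kappa=0$, every test based on the roots has asymptotically its Gaussian level. In general, the roots carry asymptotically no information about $\nu$ beyond $\kappa$, and $(T_1,T_2)$ contains all of it.

**Remark 1.2.** Uniform, exponential and zero-inflated continuous data satisfy (1.1) after standardization. Some continuity is necessary, since $\|P_n-J_n\|=2$ when $\nu$ is purely atomic.

The proof has two parts. The first, Theorem 3, replaces $\nu$ by a law with a Gaussian component. A Nummelin splitting exposes smooth noise in a small fraction of the entries, as in Bally and Caramellino's work [1] on Prokhorov's local limit theorem. We show that a change in any one entry can be offset in the noisy entries without moving any eigenvalue, at polynomially small cost. The key device is a system of *signed* weights that makes the set of noisy entries look independent of the matrix. The resulting transversality is a quantitative relative of the strong spectral property [3].

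The second part treats laws with a Gaussian component. It uses the coupling of [8], an integrated form of the observable of [7], and moment comparison as in [14, 24].

We do not treat complex entries, the hard edge $m_1/n\to1$, or singular continuous $\nu$. The last case seems the most interesting.

Section 2 handles laws with a Gaussian component, and Section 3 proves the approximation theorem. Section 4 proves Theorems 1 and 2. Section 5 states the known results we use.

## 2. Some Auxiliary Results on Sample Covariance Matrices

We write $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms. The matrix units are $E_a$, the derivative in direction $B$ is $\partial_B$, and $\partial_a=\partial_{E_a}$. A random matrix is *standard* if its entries are independent with mean 0, variance 1 and uniformly bounded moments of each order. "W.o.p." means with probability at least $1-n^{-D}$ for every $D$ and all large $n$. Put
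$$A=X\Sigma^{1/2}/\sqrt m,\qquad S=A^TA,\qquad \mathcal A=\begin{pmatrix}0&A\\A^T&0\end{pmatrix}.$$
Matrix functions are differentiated by Fourier inversion and Duhamel's formula.

For standard $X_0$, let $X_\theta=\sqrt\theta X_0+\sqrt{1-\theta}\,G$. With $\kappa_3,\kappa_4$ the cumulants of entry $a$ of $X_0$, the cumulant expansion gives
$$\frac d{d\theta}Ef(X_\theta)=\sum_a\Big(\frac{\sqrt\theta\,\kappa_3}4E\partial_a^3f+\frac{\theta\kappa_4}{12}E\partial_a^4f\Big)+\text{remainder}.\tag{2.1}$$
The remainder is $O(n^2)$ times a bound on the $\partial_a^5f$.

A function of a bounded number of matrices with dimensions of order $n$ is *$\Lambda$-tame* if
$$|\partial_{B_1}\cdots\partial_{B_k}f|\le\Lambda n^{-k/2}\prod_i\|B_i\|,\qquad0\le k\le5.$$
In this section such bounds may carry a fixed power of $1+\|X\|/\sqrt n$, which has bounded moments.

**Lemma 2.1.** *If $f$ is $\Lambda$-tame and $X$ is standard, then $\|f(X)-Ef(G)\|_{L^p}\le C_{p,\epsilon}\Lambda n^{-1/2+\epsilon}$.*

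**Proof.** Take $k\ge2$, a set of positions in distinct rows and columns, and signs $s_a$ on it. Let $B_1,\dots,B_{k-1}$ carry independent random signs on this set. Let $B_k$ be their entrywise product with $(s_a)$. Then $\|B_i\|=1$, and the average of $\partial_{B_1}\cdots\partial_{B_k}f$ is $\sum_as_a\partial_a^kf$.

All positions are covered by $O(n)$ such sets, so $\sum_a|\partial_a^kf|\le C\Lambda n^{1-k/2}$. Thus (2.1) gives $Ef(X)-Ef(G)=O(\Lambda n^{-1/2})$.

Also $|\nabla f|\le\Lambda n^{-1/2}$ and $\sum_a(\partial_a^2f)^2\le C\Lambda^2/n$. By Taylor expansion to third order, the squared changes of $f$ under resampling single entries sum to $O(\Lambda^2n^{-1+\epsilon})$ in every $L^p$. Apply Theorem A.4(a). ∎

Call a signed measure $\mu$ on a fixed interval $[c,C]\subset(0,\infty)$ *almost Hölder* if there is $f$, supported there and with bounded $C^{1/3}(\mathbb R)$ norm, such that
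$$\Big|\int e^{isx}(\mu(dx)-f(x)dx)\Big|\le n^{-1/4}\quad\text{for }|s|\le n^{1/100}.$$
Let $\eta\ge n^{-1/1000}$, and let $k$ be a kernel whose derivatives of order $j$ are $O(\eta^{-3-j})$. For such measures of bounded mass, Fourier inversion gives
$$\int k\,d\mu_1d\mu_2d\mu_3=\int k\,f_1f_2f_3+O(n^{-1/5}),\tag{2.2}$$
and likewise in fewer variables.

Let $\mathcal G_0$ be the set of $X$ with the following properties. The spectrum of $S$ lies in $[c,C]$. Its empirical measure is almost Hölder. So are the spectral measures $\mu_{\alpha\alpha},\mu_{\gamma\gamma},\mu_{\alpha\gamma}$ of $S$, for all $\alpha=A^Te_i$ and $\gamma=\Sigma^{1/2}e_j$.

**Lemma 2.2.** *Let $\Sigma$ be regular, possibly shifted by $o(1)I$.*

*(i) For standard $X$, w.o.p. the ball of radius $n^{1/10}$ about $X$ lies in $\mathcal G_0$.*

*(ii) For Gaussian $X$ and $n^{-1/1000}\le\eta\le1$, w.o.p. the vector $y=\sigma(A)$ satisfies*
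$$y_n\ge c,\qquad\frac1m\sum_l\frac1{(y_k-y_l)^2+\eta^2}\ge c\eta^{-1/3}\quad\text{for all }k.\tag{2.3}$$

**Proof.** We adapt an argument of Biane [4]. Let $\omega(\zeta)$ be as in Theorem A.2, and put $I=m^{-1}\sum_j\sigma_j^2|\omega-\sigma_j|^{-2}$. Then $\operatorname{Im}\zeta=(1-I)\operatorname{Im}\omega$, so $I<1$. By (1.2), this forces $|\omega-\sigma_j|\ge r_0$ for all $j$. For bounded $\zeta$, $\omega$ is bounded and
$$\operatorname{Re}\frac{d\zeta}{d\omega}=1-I+\frac{2(\operatorname{Im}\omega)^2}m\sum_j\frac{\sigma_j^2}{|\omega-\sigma_j|^4}\ge\frac{\operatorname{Im}\zeta}{\operatorname{Im}\omega}+c(\operatorname{Im}\omega)^2\ge c(\operatorname{Im}\zeta)^{2/3}.$$
So $\omega$ is $1/3$-Hölder up to the real axis.

The free counterparts of our four measures have Stieltjes transforms
$$\frac\omega{n\zeta}\operatorname{Tr}(\omega-\Sigma)^{-1},\qquad\frac1m\sum_j\frac{\sigma_j}{\omega-\sigma_j},\qquad\frac\omega\zeta\langle\gamma,(\omega-\Sigma)^{-1}\gamma\rangle,\qquad0.$$
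Hence they have Hölder densities. The integral of a smooth compactly supported $\varphi$ against any of the random measures is an average of terms $\langle u,\tilde\varphi(\mathcal A)u'\rangle$. These are $C\|\varphi\|_{C^7}$-tame.

Theorems A.1 and A.2, Lemma 2.1 and a net in $s$ give the required Fourier bound with error $n^{-2/5}$. Moving $X$ by $n^{1/10}$ adds $O(n^{-0.39})$. This proves (i).

If $\rho$ is the first free measure, the second is $(n/m)x\rho(dx)$. Therefore $\int|\zeta-x|^{-2}\rho(dx)\asymp(1-I)^{-1}$. On $\operatorname{supp}\rho$ we have $I=1$, since otherwise $\operatorname{Im}\omega$, and with it the density, would vanish nearby. Thus $1-I\le C\eta^{1/3}$ within distance $2\eta$ of the support. Now (ii) follows from Theorems A.1, A.2 and (2.2). ∎

For the rest of this section put $t=n^{-c_1}$, $\tau=c_0t/4$ and $\eta=t^4$. The letter $\Lambda$ denotes $t^{-C}$, for absolute constants $C$ that vary from line to line. We take $c_1$ so small that every $\Lambda$ is at most $n^{1/10}$, and $\eta\ge n^{-1/1000}$. Fix a large $C_0$. For an $m\times n$ matrix $A$ and Borel $F:\mathbb R^n\to[0,1]$, put
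$$v(A)=(\operatorname{Tr}\cos(j\mathcal A/C_0))_{j\le\eta^{-7}},\qquad\mathcal PF(A)=EF\big(\sigma(A+\sqrt{2\tau/m}\,G)\big).$$
Call $A'$ *good* if $\|A'\|\le C_0$, its singular values are distinct and positive, and
$$\int_0^\tau\mathbb P\big(\sigma(A'+\sqrt{s/m}\,G)\text{ violates (2.3)}\big)ds\le n^{-4}.$$

**Lemma 2.3.** *There is $\Phi$ with values in $[0,1]$ and derivatives up to order five bounded by $\Lambda$, such that*
$$\mathcal PF(A)\le\Phi(v(A))+Ct\ \text{ if }\|A\|\le C_0,\qquad\Phi(v(A'))\le\mathcal PF(A')+t\ \text{ if }A'\text{ is good}.$$

**Proof.** It suffices to show, for such $A,A'$ and $\Delta=|v(A)-v(A')|$, that
$$|\mathcal PF(A)-\mathcal PF(A')|\le\Lambda\Delta+Ct.\tag{2.4}$$
Indeed, one then convolves $1\wedge\inf_{A'\text{ good}}(\mathcal PF(A')+\Lambda|v-v(A')|)$ with a Gaussian of polynomially small variance in $t$. We may assume that $\Delta\le1/\Lambda$ and, by continuity, that $A$ has distinct positive singular values.

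An even function that is smooth on scale $\eta^6$ has, after a cutoff, a cosine series with negligible terms beyond $\eta^{-7}$. So its traces on $\mathcal A$ and $\mathcal A'$ differ by at most $\Lambda\Delta+1/n$. Applied to smoothed step functions, this gives $\max_k|\sigma_k(A)-\sigma_k(A')|\le\eta^6$.

Run the equations of Theorem A.3 from $\sigma(A)$ and $\sigma(A')$ with the same Brownian motions. Call the solutions $x$ and $y$, and put $u=x-y$. Subtracting the equations shows that $\max_k|u_k|$ does not increase, and that
$$\frac d{ds}|u|^2\le-\mathcal E,\qquad\mathcal E=\frac1m\sum_{k<l}\frac{(u_k-u_l)^2}{(x_k-x_l)(y_k-y_l)}.$$

*The logarithmic potential stays small.* For $\operatorname{Im}z>0$ put
$$L_x(z)=\sum_k[\log(z-x_k)+\log(z+x_k)]+(m-n)\log z,\qquad H=L_x-L_y.$$
Initially $H_0:=\sup_{\operatorname{Im}z\ge\eta}|H|\le\Lambda\Delta+1/n$. Apply Itô's formula and symmetrize the double sum. The drift of $L_x$ is $-(L_x')^2/4m+m^{-1}\sum_k\varphi_z(x_k)$, plus a term independent of $x$, where $|\varphi_z'|\le C(\operatorname{Im}z)^{-3}$. So for $\operatorname{Im}z\ge\eta$,
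$$dH=d\mathcal M-bH'\,ds+O(\eta^3)\,ds,\qquad b=(L_x'+L_y')/4m.$$
Here $\operatorname{Im}b<0$, $|b|\le C/\eta$, and $\mathcal M$ is a martingale analytic in $z$.

Let $\mathcal M^*$ be the supremum over $s\le\tau$ of the Hardy $H^2$ norm of $\mathcal M$ on $\{\operatorname{Im}z>\eta/2\}$. Doob's inequality gives $E(\mathcal M^*)^2\le C\eta^{-3}\eta^{12}$. For $\operatorname{Im}z\ge\eta$ we have $|\mathcal M|\le C\eta^{-1/2}\mathcal M^*$ and $|\mathcal M'|\le C\eta^{-3/2}\mathcal M^*$.

The function $H-\mathcal M$ solves a transport equation pathwise, with source $O(\eta^3)-b\mathcal M'$. Its characteristics $\dot z=b$ move upward in reversed time. Hence $H^*=\sup_{s\le\tau,\operatorname{Im}z\ge\eta}|H|$ satisfies
$$E(H^*)^2\le C(H_0^2+\eta^4).$$

*The difference is dissipated.* Suppose $y(s)$ satisfies (2.3). Let $c_{kl}$ be the average of $((w-y_k)^2+\eta^2)^{-1}$ over $w$ between $x_l$ and $y_l$. Then $\sum_lc_{kl}\ge cm\eta^{-1/3}$, and $c_{kl}\le C/((x_k-x_l)(y_k-y_l))$ for $l\ne k$. Moreover
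$$\eta^{-1}\operatorname{Im}H(y_k+i\eta)=\sum_lc_{kl}u_l+O(\sqrt n|u|),$$
where the error comes from the reflected points. Write $u_k\sum_lc_{kl}=\sum_lc_{kl}(u_k-u_l)+\sum_lc_{kl}u_l$, apply Cauchy–Schwarz, and sum over $k$. After absorbing a term $C\eta^{2/3}|u|^2$, we obtain
$$|u|^2\le C\eta^{1/3}\mathcal E+C(H^*)^2/(m\eta^2).$$
Since $\tau\eta^{-1/3}\ge ct^{-1/3}$ and $A'$ is good, Gronwall's inequality gives
$$E|u(\tau)|^2\le C(H_0^2+\eta^4)/(m\eta^2)+n^{-2}.$$

Given the positions at time $\tau$, the two laws at time $2\tau$ are images of Gaussian matrices with means $\operatorname{diag}x$ and $\operatorname{diag}y$. Their variation distance is at most $C\sqrt{m/\tau}\,|u(\tau)|$. This proves (2.4). ∎

**Lemma 2.4.** *Let $X$ be standard with i.i.d. entries of a fixed law $\nu_0*N(0,t_0)$, $t_0>0$, with fourth cumulant $\kappa$. The following hold uniformly in $F:\mathbb R^n\to[0,1]$.*

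*(i) If $\kappa=0$ and $\Sigma$ is regular, then $EF(\sigma(X\Sigma^{1/2}))\le EF(\sigma(G\Sigma^{1/2}))+Ct$.*

*(ii) Let $\Sigma=I$ or $\Sigma=(Z^TZ/m_2)^{-1}$, with $Z$ as in Section 1 and independent of $X$ and $G$. For $h\in C_c^\infty(\mathbb R^2)$ with $0\le h\le1$, put $\epsilon_h=1-E(hR_\kappa)(g)$. Then*
$$EF(\sigma(X\Sigma^{1/2}))\le E\big[(hR_\kappa)(Q(G))\,F(\sigma(G\Sigma^{1/2}))\big]+\epsilon_h+o(1).$$

**Proof.** In (ii), $\Sigma$ is regular with probability tending to one. This follows from Theorem A.1, because the Marchenko–Pastur law gives mass at least $cr^{3/2}$ to the $r$-neighborhood of each point of its support. We may replace $\Sigma^{1/2}$ and $(\Sigma-c_0/2)^{1/2}$ by smooth compactly supported functions of $Z^TZ/m_2$.

Write $X=\sqrt{1-t}\,X_0+\sqrt t\,G$. Jointly with $X_0$, the matrix $A$ has the law of $A_0+\sqrt{2\tau/m}\,G$, where
$$A_0=m^{-1/2}\big(\sqrt{1-t}\,X_0\Sigma^{1/2}+\sqrt t\,G_1(\Sigma-c_0/2)^{1/2}\big)$$
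and $G_1$ is another independent Gaussian matrix. If $X_0$ is Gaussian, then $A_0+\sqrt{s/m}\,G$ has population covariance $\Sigma-2\tau+s$. In that case $A_0$ is good, given a regular $\Sigma$, with probability $1-O(1/n)$ by Lemma 2.2(ii). By Lemma 2.3, it remains to compare expectations of $\Phi(v(A_0))$.

Append $Q_1(X_0)$ and $Q_2(X_0)$ to the vector $v=v(A_0)$. Each coordinate satisfies
$$|\partial_{B_1}\cdots\partial_{B_k}v_l|\le\Lambda n^{-k/2}\|B_1\|_1\prod_{i>1}\|B_i\|,\tag{2.5}$$
where $B_1$ is a direction of $X_0$ and the others are directions of $(X_0,Z,G_1)$. Let $\Psi$ be any function of $v$ with derivatives up to order five bounded by $\Lambda$. We write $\approx$ for equality up to $O(\Lambda n^{-1/3})$.

For $a=(i,j)$, Duhamel's formula writes $\partial_a^3\Psi$ as $n^{-3/2}$ times integrals of products of three entries of bounded matrices. The indices lie in $\{i,j\}$, and an odd number of the entries are mixed. Summing such a product over $a$ gives either a bilinear form in two vectors of norm $O(\sqrt n)$, or at most a squared Hilbert–Schmidt norm. So $\sum_a\partial_a^3\Psi\approx0$. For $\kappa=0$, (2.1) now proves (i).

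For (ii), let $\bar E$ be expectation with $X_0$ and $Z$ Gaussian. Define
$$c_{il}=\bar E[Q_iv_l],\qquad\mathfrak d_i=\sum_lc_{il}\,\partial/\partial v_l\qquad(i=1,2).$$
The $Q_i$ lie in the second and fourth Wiener chaos, so $\mathfrak d_iQ_j=\delta_{ij}+O(1/n)$, with exact equality unless $i=j=2$. Let $\kappa_\theta$ be the fourth cumulant of $X_\theta$, and put $s_\theta=1+\kappa_\theta/2$. Let $E_\theta$ be expectation with $X_\theta$ in place of $X_0$. We claim that
$$\frac d{d\theta}E_\theta\Psi\approx\kappa_\theta'E_\theta\big(\tfrac12\mathfrak d_2+\tfrac14\mathfrak d_1^2\big)\Psi,\qquad E_\theta[Q_1\Psi]\approx s_\theta E_\theta\mathfrak d_1\Psi,\qquad E_0[Q_2\Psi]\approx E_0\mathfrak d_2\Psi.\tag{2.6}$$

By (2.5), $n\partial_a^2v_l$ and $n^2\partial_a^4v_l$ are $\Lambda$-tame. By Lemma 2.1 they are $\approx$ their $\bar E$-means in $L^p$. These means do not depend on $a$, and Gaussian integration by parts gives $\bar E\partial_a^2v_l=c_{1l}\sqrt{2/d}$.

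The tensor $\bar E\nabla^4v_l$ is $O(m)\times O(n)$-invariant. Over unit vectors $u,u'$, the average of $(u^TBu')^4$ is $3(|B|^4+2\operatorname{Tr}(B^TB)^2)/(d(m+2)(n+2))$. Therefore
$$d\,\bar E\partial_a^4v_l=\frac{3\big(\bar E\sum_{b,b'}\partial_b^2\partial_{b'}^2v_l+4d\,c_{2l}\big)}{(m+2)(n+2)}\approx12c_{2l}.$$
Here the double sum is $O(\Lambda n)$, by (2.5) with Gaussian directions. The terms of $\sum_a\partial_a^4\Psi$ that contain a first derivative of $v$ are $\approx0$, since $\sum_a|\partial_av_l|\le\Lambda n$. Now (2.1) gives the first relation.

For the second, Taylor expansion in the entry $x_a$ gives
$$E_\theta[(x_a^2-1)\Psi]=\kappa_3E_\theta\partial_a\Psi+s_\theta E_\theta\partial_a^2\Psi+O(\Lambda n^{-3/2}).$$
Sum over $a$ and divide by $\sqrt{2d}$, using $|\sum_a\partial_av_l|\le\Lambda\sqrt n$ and $|\nabla v_l|\le\Lambda$.

For the third, $E_0[Q_2\Psi]=\frac14E_0\langle\nabla Q_2,\nabla\Psi\rangle$. The function $\langle\nabla Q_2,\nabla v_l\rangle$ is tame with $\bar E$-mean $4c_{2l}$. This proves (2.6).

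Take $\Psi=h(Q)\Phi(v(A_0))$, and let $r_\theta$ be the density of $N(0,s_\theta)$ with respect to $N(0,1)$. The second relation, used twice, gives $E_\theta\mathfrak d_1^2\Psi\approx E_\theta[(Q_1^2s_\theta^{-2}-s_\theta^{-1})\Psi]$, and likewise for the functions below. Hence the derivative in $\theta$ of
$$E_\theta\big[\Psi\big(v+\tfrac12(\kappa_1-\kappa_\theta)c_2\big)\,r_1(Q_1)/r_\theta(Q_1)\big]$$
is $\approx0$. By the third relation, the derivative in $w$ of
$$E_0\big[\Psi\big(v+(\tfrac12\kappa_1-w)c_2\big)\,r_1(Q_1)e^{wQ_2-w^2/2}\big]$$
is also $\approx0$. Thus $E_1\Psi\approx E_0[R_{\kappa_1}(Q)\Psi]$, where $\kappa_1=\kappa/(1-t)^2\to\kappa$.

In the Gaussian case, $Q\Rightarrow g$ by Theorem A.4(d). So taking $\Phi=1$ gives $E_1h(Q)\to1-\epsilon_h$. Also $Q(\sqrt{1-t}\,X_0+\sqrt t\,G)-Q(X_0)\to0$ in $L^2$ when $X_0$ is Gaussian. Bounding $F\le hF+1-h$ and using Lemma 2.3 on both sides proves (ii). ∎

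## 3. An Approximation Result

**Theorem 3.** *For every $D$ there is $K$ with the following property. Suppose $\nu$ and $\nu'$ satisfy (1.1) with the same interval and have the same first $K$ moments. Let $X,X'$ have i.i.d. entries of these laws, and let $\Sigma$ be regular. Then*
$$\|\mathcal L(\sigma(X\Sigma^{1/2}))-\mathcal L(\sigma(X'\Sigma^{1/2}))\|\le Cn^{-D}.$$

It suffices to test with $F=f(\operatorname{Tr}S,\dots,\operatorname{Tr}S^n)$, where $f\in C_c^\infty$ and $|f|\le1$. Give the entries the law $\nu_\theta=(1-\theta)\nu+\theta\nu'$. Then
$$\frac d{d\theta}EF=\sum_a\int E[F\mid X_a=s]\,(\nu'-\nu)(ds).\tag{3.1}$$
We show that each conditional expectation is very close to a function of $s$ with tiny high derivatives.

**Noise and weights.** Choose $K+1$ laws $\nu^{(\ell)}$, each of the form $\mathcal L(x_\ell+r\arctan g)$ with $g\sim N(0,1)$, with disjoint supports in the interval of (1.1). For some $p_0>0$, both $\nu$ and $\nu'$ dominate $p_0\sum_\ell\nu^{(\ell)}$.

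We can therefore sample each entry by first drawing a label. With probability $p_0$ each, the label is $\ell$ and the entry has law $\nu^{(\ell)}$; such entries are called *noisy*. Otherwise the entry is drawn from the remainder of $\nu_\theta$.

The matrix $(\int x^kd\nu^{(\ell)})_{0\le k,\ell\le K}$ is invertible, because its determinant averages Vandermonde determinants of one sign. So there are bounded real weights $M_b$, depending only on the label of entry $b$ and vanishing unless it is noisy, such that
$$E[(1-M_b)X_b^k]=0,\qquad0\le k\le K.\tag{3.2}$$
We also write $M$ for entrywise multiplication by these weights. When we condition on $X_a=s$, we set $M_a=0$ and treat $a$ as not noisy.

**Operators.** On $\mathcal G_0$, define maps between $m\times n$ matrices $B$ and symmetric $n\times n$ matrices $\Xi$ by
$$\pi B=A^TB\Sigma^{1/2}+\Sigma^{1/2}B^TA,\qquad\iota\Xi=\tfrac12AS^{-1}\Xi\Sigma^{-1/2}.$$
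They are bounded, $\pi\iota=1$, and $\partial_BS=\pi B/\sqrt m$.

Let $x_k$ be the eigenvalues of $S$. For an even function $f$, the operator $f(\mathrm{ad})$ multiplies the $(k,l)$ entry in an eigenbasis of $S$ by $f(x_k-x_l)$. Equivalently, $f(\mathrm{ad})\Xi=\int\hat f(s)e^{isS}\Xi e^{-isS}ds$.

Put $\eta=n^{-1/1000}$. Fix a smooth even $w_1$ supported in $[-1,1]$ with $w_1(0)=1$. Define
$$w(x)=w_1(x/\eta),\qquad\tilde w(x)=(1+x^2/\eta^2)^{-1/12},\qquad W=w(\mathrm{ad}),\qquad V=\tilde w(\mathrm{ad}),$$
$$P=\pi(1-M)\iota,\qquad\mathcal K=VPV.$$
Then $W=VW_1V$ with $W_1$ bounded. Put $\vartheta=(\eta\sqrt n)^{-1}$. If $O$ is one of $\pi,\iota,W,V$ and $|B_i|\le1$, then
$$\|\partial_{B_1}\cdots\partial_{B_r}O\|\le C\vartheta^r,\qquad\sum_b|(\partial_b\partial_{B_1}\cdots\partial_{B_r}O)\Xi|^2\le C\eta^{-2}\vartheta^{2r}|\Xi|^2.\tag{3.3}$$
For $\pi$ and $\iota$ these bounds hold with $\eta$ replaced by 1. Indeed, each derivative inserts its direction into a product of bounded matrices, and $\sum_b|U_1E_bU_2|^2=|U_1|^2|U_2|^2$.

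Given the labels, let $\mathcal G=\{X\in\mathcal G_0:\|\mathcal K\|\le\eta^{1/7}\}$.

**Lemma 3.1.** *Given $D_1$, for $K$ large enough,*
$$\mathbb P\big(\operatorname{dist}(X,\mathcal G^c)\le3\mid X_a=s\big)\le n^{-D_1}\quad\text{uniformly in }a,\ \theta\text{ and }|s|\le n^{1/20}.$$

**Proof.** We have $\mathcal K=\sum_b(1-M_b)p_bq_b^T$, with $p_b=V\pi E_b$ and $q_b=V\iota^*E_b$. Both $\sum_bp_bp_b^T$ and $\sum_bq_bq_b^T$ are bounded.

The matrices $\pi E_b$ and $\iota^*E_b$ are symmetrizations of rank one matrices whose left vector is a multiple of $\alpha$ or $S^{-1}\alpha$, with $\alpha=A^Te_i$. So on $\mathcal G_0$,
$$|p_b|^2+|q_b|^2\le C\sup_{x'}\int\tilde w(x-x')^2\mu_{\alpha\alpha}(dx)\le C\eta^{1/3}.$$
Setting $X_a=s$ and $M_a=0$, and moving $X$ by 3, therefore changes $\mathcal K$ by $O(\eta^{1/3}+n^{1/10}\vartheta)$ w.o.p. By Lemma 2.2(i), it is enough to bound $\mathbb P(\|\mathcal K\|>\eta^{1/7}/2)$ without conditioning.

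Let $C_1\ge\max|1-M_b|$. Given the labels and $X$, draw independent signs $\varepsilon_b$ with means $(1-M_b)/C_1$, and put $\mathcal K_\varepsilon=\sum_b\varepsilon_bp_bq_b^T$. Let $\chi$ be a smooth cutoff supported in $\mathcal G_0$ and equal to 1 at distance at least 1 from its complement. Mollification gives such a cutoff with polynomially bounded derivatives. By Jensen's inequality,
$$E\chi\|\mathcal K\|^{2j}\le C_1^{2j}E\chi\operatorname{Tr}(\mathcal K_\varepsilon\mathcal K_\varepsilon^T)^j.$$

By (3.2), the signs are uniform. Conditionally on them, the entries of $X$ are independent, their laws are at most $2\nu_\theta$, and they have the same first $K$ moments as $\nu_\theta$.

Replace these entries one at a time by a copy independent of $\varepsilon$, expanding to order $K$. All intermediate matrices are standard, so by Lemma 2.2(i) derivatives of $\chi$ contribute $O(n^{-D})$ for every $D$. By (3.3), the total error is $O(n^4\vartheta^{K+1})$.

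For the independent copy, Theorem A.4(b) gives the bound $Cn^2\eta^{j/3}$. Apply Markov's inequality, choosing first $j$ and then $K$ large. ∎

On $\mathcal G$ the operator
$$\mathcal R=(1-WP)^{-1}=1+VW_1(1-\mathcal KW_1)^{-1}VP$$
is bounded. Define
$$\Theta=\pi E_a,\qquad\Xi=\mathcal RW\Theta,\qquad\xi=M\iota\Xi.$$
The vector field $\xi$ moves only noisy entries. Let $\nabla\xi$ be its Jacobian, with the labels fixed.

**Lemma 3.2.** *On $\mathcal G$ we have $\partial_\xi F=\partial_aF$, $|\xi|\le C\eta^{1/2}$ and $|\operatorname{Tr}(\nabla\xi\,\nabla\xi)|\le C\eta^{1/7}$.*

**Proof.** We have $\Xi=W(\Theta+P\Xi)$ and $\pi\xi=\Xi-P\Xi$. The gradient of $F$ with respect to $S$ commutes with $S$, so it is fixed by the self-adjoint operator $W$. It therefore has the same inner product with $\pi\xi$ as with $\Theta$. This is the first claim.

Write $\Theta=\alpha\gamma^T+\gamma\alpha^T$. Since $\mathcal RV=V(1-W_1\mathcal K)^{-1}$, we have $\Xi=V\Xi_1$ with $|\Xi_1|\le C|W_1V\Theta|\le C\eta^{1/2}$. The last step uses that $w$ is supported in $[-\eta,\eta]$ and that $\mu_{\alpha\alpha}$ is almost Hölder. This is the second claim.

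*The derivative of $W$.* For symmetric $U$, the derivative of $w(\mathrm{ad})\Theta$ when $S$ moves in direction $U/\sqrt m$, with $\Theta$ frozen, is $\mathcal DU=\mathcal D_+U+(\mathcal D_+U)^T$. In the eigenbasis,
$$(\mathcal D_+U)_{kr}=m^{-1/2}\sum_la_{klr}U_{kl}\Theta_{lr},\qquad a_{klr}=\frac{w(x_k-x_r)-w(x_l-x_r)}{x_k-x_l}.$$
Thus $a_{klr}=\eta^{-1}a_1\big(\frac{x_k-x_l}\eta,\frac{x_k-x_r}\eta\big)$, where $a_1(u,u')=\int_0^1w_1'(u'-\theta u)d\theta$. This function is $O((1+|u|)^{-1})$, and it vanishes unless $|u'|\le1$ or $|u'-u|\le1$. Hence
$$\iint a_1^2\,(1+|u|+|u'|)^{2/3}\,du\,du'<\infty.\tag{3.4}$$
By (2.2) and (3.4), $\mathcal D=V\mathcal D_1V$ with $|\mathcal D_1|\le C$.

Every interval of length $\eta$ contains $O(n\eta)$ eigenvalues. So $m^{-1}\sum_ka_{klr}^2\le C\eta^{-1}(1+|x_l-x_r|/\eta)^{-2}$. For any symmetric $\Xi'$ it follows that
$$\sum_b|(\partial_bW)\Xi'|^2\le C\eta^{-1}|V\Xi'|^2.\tag{3.5}$$

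*Removing the weights.* Differentiation gives
$$\partial_B\Xi=\mathcal R\big[\mathcal D\pi B+(\partial_BW)P\Xi+W\partial_B\Theta+W(\partial_BP)\Xi\big].$$
We bound these terms in Hilbert–Schmidt norm, as linear maps of $B$.

- By (3.5), the second is at most $C\eta^{-1/2}|\mathcal K\Xi_1|\le C\eta^{1/7}$.
- The square of the third is at most $Cm^{-1}\sum_{k,l}w(x_k-x_l)^2\gamma_l^2\le C\eta$.
- By (3.3), the fourth is $O(|\Xi|)$, and so is $(\partial_B\iota)\Xi$.
- Finally, $(\mathcal R-1)\mathcal D=\mathcal RVW_1\mathcal K\mathcal D_1V=O(\eta^{1/7})$.

So $\nabla\xi=M\iota\mathcal D\pi+O(\eta^{1/7})$ in this norm. Since $\pi M\iota=1-P$, and each occurrence of $P$ below stands between two factors $V$,
$$\operatorname{Tr}(\nabla\xi\,\nabla\xi)=\operatorname{Tr}\big(\mathcal D(1-P)\big)^2+O(\eta^{1/7})=\operatorname{Tr}\mathcal D^2+O(\eta^{1/7}).$$

*Cancellation in the main term.* Let $\mathsf t$ be transposition on all $n\times n$ matrices. Then
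$$\operatorname{Tr}\mathcal D^2=\operatorname{Tr}\mathcal D_+^2+2\operatorname{Tr}(\mathsf t\mathcal D_+^2)+\operatorname{Tr}(\mathsf t\mathcal D_+)^2.$$
The last two traces are at most $Cm^{-1}\eta^{-2}|\Theta|^2$ and $Cm^{-1}\eta^{-2}(\sum_k|\Theta_{kk}|)^2$, respectively. Both bounds are $O(\vartheta^2)$.

The first trace equals $m^{-1}\sum_{k,l,r}a_{klr}a_{krl}\Theta_{lr}^2$. By (2.2), up to $O(n^{-1/5})$ it is a bounded combination of integrals
$$\int f_1(x)\iint a_1(u,u')a_1(u',u)\,f_2(x-\eta u)f_3(x-\eta u')\,du\,du'\,dx,$$
with compactly supported $f_i\in C^{1/3}$. By (3.4), setting $\eta=0$ here costs $O(\eta^{1/3})$.

The Fourier transform of $a_1(u,u')$ is supported in the cone $|\omega_1|\le|\omega_2|$. That of $a_1(u',u)$ is supported in $|\omega_2|\le|\omega_1|$. By Plancherel's theorem, $\iint a_1(u,u')a_1(u',u)=0$. This proves the third claim. ∎

Choose smooth cutoffs $\chi_0,\chi_1$ with polynomially bounded derivatives, as follows. The function $\chi_1$ is supported in $\mathcal G$ and equals 1 on the support of $\chi_0$. Both equal 1 at distance at least 2 from $\mathcal G^c$.

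**Lemma 3.3.** *Let $\varrho=\eta^{1/15}$ and $\hat F(s)=E[F\chi_0\mid X_a=s]$. Given $k$, for $K$ large enough, $|\hat F^{(j)}(s)|\le C\varrho^j$ for all $j\le k$ and $|s|\le n^{1/20}$.*

**Proof.** Replace $\xi$ by $\chi_1\xi$. Condition on the labels and on the entries that are not noisy. A noisy entry is $x_\ell+r\arctan g_b$. Minus the logarithmic derivative of its density is a function $\psi_b$ which, with all its derivatives, is a polynomial in $g_b$. For a field $u$ that moves only noisy entries,
$$E[\partial_uf]=E[f\delta(u)],\qquad\delta(u)=\sum_b(\psi_bu_b-\partial_bu_b).$$
Theorem A.4(c), applied in the coordinates $g_b$, gives
$$\|\delta(u)\|_{L^p}\le C\big\|(1+\max_bg_b^2)(|u|+|\nabla u|)\big\|_{L^p}.\tag{3.6}$$

Put $\mathcal T=\partial_a-\partial_\xi$ and $Y_j=\mathcal T^j\delta(\xi)$. Lemma 3.2 and repeated integration by parts give
$$\hat F^{(j)}(s)=E\big[F\,(Y_0+\mathcal T)^j\chi_0\big].$$
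On the event of Lemma 3.1, all quantities are bounded by fixed powers of $n$ and $1+\max|g_b|$, with exponents independent of $K$. This event is therefore negligible once $D_1$ is large.

Off it, $(Y_0+\mathcal T)^j\chi_0$ is a sum of products $\prod Y_{j_i}$ with $\sum(j_i+1)=j$. So it suffices to show that $\|Y_j\|_{L^p}\le C\varrho^{j+1}$ for the finitely many $j,p$ needed.

By (3.3) and the boundedness of $\mathcal R$, off that event we have
$$|\mathcal T^j\xi|\le C\vartheta^j,\qquad|\mathcal T^i\nabla\mathcal T^j\xi|\le C\eta^{-1}\vartheta^{i+j}.$$
The same bounds hold with $\partial_\xi$ in place of $\mathcal T$. Note that $\eta^{-2}\vartheta$, $\eta^{1/2}$ and $\eta^{1/7}$ are smaller than $\varrho^3$, $\varrho$ and $\varrho^2$, respectively, by a power of $n$. This absorbs the moments of $\max|g_b|$.

Direct differentiation gives
$$\partial_\xi\delta(u)=\delta(\partial_\xi u)+\sum_b\psi_b'\xi_bu_b+\operatorname{Tr}(\nabla u\,\nabla\xi),\qquad\partial_a\delta(u)=\delta(\partial_au).\tag{3.7}$$
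By (3.6) and Lemma 3.2, $\|\partial_\xi Y_0\|_{L^p}\le C\varrho^2$. Since $EY_0^{2p}=(2p-1)E[Y_0^{2p-2}\partial_\xi Y_0]$, Hölder's inequality gives $\|Y_0\|_{L^{2p}}\le C\varrho$.

For $j\ge1$, iterating (3.7) gives
$$Y_j=\delta(\mathcal T^j\xi)-\sum_{i<j}\mathcal T^{j-1-i}\Big[\sum_b\psi_b'\xi_b(\mathcal T^i\xi)_b+\operatorname{Tr}(\nabla\mathcal T^i\xi\;\nabla\xi)\Big].$$
The first term is $O(\varrho^{j+1})$ by (3.6). The terms containing $\psi'$ expand into sums $\sum_b\psi_b^{(r)}\prod_{i=0}^r(\mathcal T^{j_i}\xi)_b$ with $r\ge1$ and $r+\sum j_i=j$. These are also $O(\varrho^{j+1})$. The trace terms are $O(\eta^{1/7})$ for $j=1$, by Lemma 3.2, and $O(\eta^{-2}\vartheta^{j-1})$ for $j\ge2$. ∎

**Proof of Theorem 3.** Choose $k$ with $n^2\varrho^k\le n^{-D}$. Then choose $K\ge k$ large enough for Lemmas 3.1 and 3.3.

In (3.1) we may restrict to $|s|\le n^{1/20}$, since all moments are finite. By Lemma 3.1 we may replace the conditional expectation by $\hat F$. The Taylor polynomial of $\hat F$ at 0 of degree $k-1$ has bounded coefficients, and it integrates to zero against $\nu'-\nu$. The remainder is at most $C\varrho^k|s|^k$. Sum over the $mn$ entries and integrate in $\theta$. ∎

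## 4. The Proofs of Main Results

We first make a reduction. Take $K$ from Theorem 3 with $D=1$, and assume $K\ge4$. For small $t_0$, the moments of the formal deconvolution of $\nu$ by $N(0,t_0)$ are close to those of $\nu$. By the invertibility used for (3.2), there is a probability measure $\nu_0=\nu+\sum_\ell c_\ell\nu^{(\ell)}$ having these moments up to order $K$. Then $\nu'=\nu_0*N(0,t_0)$ matches $K$ moments of $\nu$ and has a positive continuous density. By Theorem 3, **both conclusions of Lemma 2.4 hold for every $\nu$ satisfying (1.1).**

We also use an elementary fact. Suppose that $L_n\ge0$ has $J_n$-mean at most $1+o(1)$. Suppose also that $\int F\,dP_n\le\int FL_n\,dJ_n+\epsilon+o(1)$, uniformly in $0\le F\le1$. Then
$$\|P_n-L_nJ_n\|\le2\epsilon+o(1).\tag{4.1}$$

**Proof of Theorem 2.** Part (i) is Lemma 2.4(i). For (ii), apply Lemma 2.4(ii) with $\Sigma=I$, and (4.1) with $L_n=(hR_\kappa)(Q)$. Then let $h\uparrow1$. ∎

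**Proof of Theorem 1.** Passing to subsequences, we may assume that $p$ and $y$ converge. The roots are a function of $\sigma(Y\Sigma^{1/2})$, where $\Sigma=(Z^TZ/m_2)^{-1}$. Apply Lemma 2.4(ii) to $Y$.

Once $Y$ is replaced by a Gaussian matrix $G$ with an invariant weight, the expectation over $G$ depends only on $\sigma(Z)$. It is bounded by $1+o(1)$. So the same lemma with $\Sigma=I$ applies to $Z$.

Let $G'$ be Gaussian of size $m_2\times n$, and put $U=(Q(G),Q(G'))\in\mathbb R^4$. By (4.1),
$$\|P_n-L_n^hJ_n\|\le4\epsilon_h+o(1),\qquad L_n^h=E\big[(hR_\kappa)^{\otimes2}(U)\mid\lambda\big].\tag{4.2}$$

It remains to compute $L_n^h$. The Wishart matrix $S_0=G^TG+G'^TG'$ is independent of $B=S_0^{-1/2}G^TGS_0^{-1/2}$, whose eigenvalues are the $\lambda_i$ [19, §3.3]. Write $S_0=H^TH$, with $H$ an $N\times n$ Gaussian matrix independent of $B$. Then
$$\operatorname{Tr}(G^TG)^k=\operatorname{Tr}(HBH^T)^k,$$
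and the same holds for $G'$ with $1-B$ in place of $B$.

Given $B$, the coordinates of $U$ are polynomials in $H$. In $L^4$, their gradients are $O(1)$ and their Hessians have operator norm $O(1/n)$. By Wick's formula, their covariances are polynomials in normalized traces of $B$ with bounded coefficients. These converge in probability along a further subsequence. By Theorem A.4(d), the conditional law of $U-E[U\mid B]$ therefore converges in probability to a fixed centered Gaussian law.

For the conditional means, use $E[\operatorname{Tr}S_0B\mid B]=N\operatorname{Tr}B$ and
$$E[\operatorname{Tr}(S_0B)^2\mid B]=N(N+1)\operatorname{Tr}B^2+N(\operatorname{Tr}B)^2.$$
Expanding about $\operatorname{Tr}B=np$ gives $E[U\mid B]=\Pi T+o_P(1)$, where
$$\Pi=\begin{pmatrix}\sqrt{q(1-y)}&0\\-\sqrt2\,s&q(1-y)\\-\sqrt{p(1-y)}&0\\\sqrt2\,s&p(1-y)\end{pmatrix}.$$
By Theorem A.5, $(T,U)$ has a jointly Gaussian limit $(T_\infty,U_\infty)$. Both components are standard, and $T_\infty=\Pi^TU_\infty+$ independent noise. Moreover, $L_n^h$ is $o_P(1)$-close to the function $E[(hR_\kappa)^{\otimes2}(U_\infty)\mid T_\infty=\cdot\,]$ evaluated at $T$.

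As $h\uparrow1$, this function increases to the density, relative to $N(0,I_2)$, of the law of $T_\infty$ under the weight $R_\kappa^{\otimes2}(U_\infty)$. Under that weight, $U_\infty$ has mean $\frac\kappa2(0,1,0,1)$ and covariance $I+\frac\kappa2\operatorname{diag}(1,0,1,0)$. So $T_\infty$ is Gaussian with mean $(0,\frac\kappa2(1-y))$ and covariance $\operatorname{diag}(1+\frac\kappa2(1-y),1)$. Its density is $R_{(1-y)\kappa}$.

With (4.2), this proves the first assertion. The limiting density is positive and has mean one. Le Cam's first lemma gives mutual contiguity, and the formula for the distance follows. ∎

## 5. Appendix

In this section $(1+c)n\le m\le n/c$.

**Theorem A.1** ([5]). For standard $X$ and $\epsilon>0$, w.o.p. the singular values of $X/\sqrt m$ lie within $\epsilon$ of $[1-\sqrt{n/m},1+\sqrt{n/m}]$. Also, w.o.p. the empirical law of $X^TX/m$ is within $\epsilon$ of the Marchenko–Pastur law in Kolmogorov distance.

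**Theorem A.2** ([23]; [2, §2]). Let the spectrum of $\Sigma$ lie in $[c_0,1/c_0]$. For $\operatorname{Im}\zeta>0$, the equation
$$\zeta=\omega+\frac1m\sum_j\frac{\sigma_j\omega}{\omega-\sigma_j}$$
has a unique solution with $\operatorname{Im}\omega>0$. The function $\frac\omega\zeta(\omega-\Sigma)^{-1}$ is the Stieltjes transform of a matrix-valued measure on a fixed interval $[c,C]\subset(0,\infty)$. Let $\rho$ be its normalized trace. For Gaussian $X$ and $\omega=\omega(z^2)$,
$$\Big\|E(z-\mathcal A)^{-1}-\operatorname{diag}\Big(\frac z\omega I_m,\ \frac\omega z(\omega-\Sigma)^{-1}\Big)\Big\|\le\frac C{n(\operatorname{Im}z)^5}.$$
W.o.p. the spectrum of $\mathcal A$ lies within $n^{-1/5}$ of $\{0\}\cup\pm\sqrt{\operatorname{supp}\rho}$.

**Theorem A.3** ([9, 11]). Let $A$ have distinct positive singular values, and let $B(s)$ be a standard matrix Brownian motion. The singular values of $A+B(s)/\sqrt m$ have the law of the unique strong solution of
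$$dx_k=\frac{dB_k}{\sqrt m}+\frac1{2m}\Big[\sum_{l\ne k}\Big(\frac1{x_k-x_l}+\frac1{x_k+x_l}\Big)+\frac{m-n}{x_k}\Big]ds.$$
Its coordinates stay distinct and positive.

**Theorem A.4.** Let $p\ge2$.

(a) [6] If $f$ is a function of independent variables and $f^{(a)}$ is obtained by resampling the $a$-th, then $\|f-Ef\|_{L^p}\le C_p\|(\sum_a(f-f^{(a)})^2)^{1/2}\|_{L^p}$.

(b) [22, §9.8] For $d\times d$ matrices $Z_b$, independent uniform signs $\varepsilon_b$ and $Z=\sum\varepsilon_bZ_b$,
$$E\operatorname{Tr}(ZZ^T)^j\le C_j\,d\max\Big(\Big\|\sum Z_bZ_b^T\Big\|,\Big\|\sum Z_b^TZ_b\Big\|\Big)^j.$$

(c) [21, §1.5] The Gaussian divergence satisfies Meyer's inequality $\|\delta(u)\|_{L^p}\le C_p\||u|+|\nabla u|\|_{L^p}$, in every dimension.

(d) [10] For a standard Gaussian vector $g$, the variation distance between $f(g)$ and the normal law with the same mean and variance is at most $C(E|\nabla f|^4)^{1/4}(E\|\nabla^2f\|^4)^{1/4}/\operatorname{Var}f$.

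**Theorem A.5** ([12]). Under $J_n$, with $p$ and $y$ convergent, the normalized moments of the roots converge in probability, and $(T_1,T_2)\Rightarrow N(0,I_2)$.
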